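\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.4cm,right=2.4cm,top=2.3cm,bottom=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RCD}{RCD}

\title[A short proof for Gel'fand's inverse problem]{A short proof of uniqueness in Gel'fand's inverse problem under Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

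\begin{document}

\begin{abstract}
Honda and Lu proved that a compact $\RCD(K,N)$ space with a weakly convex Lipschitz Riemannian part of full measure is determined by its heat kernel on any open set. They deduced that Gel'fand's inverse problem is continuous on non-collapsed manifolds with bounded Ricci curvature. We give a short proof of both theorems. The key is a Varadhan formula for initial data of arbitrary sign, which contains Tataru's optimal unique continuation for waves. We derive it from the classical three-ball inequality for elliptic equations, without Carleman estimates. The isometry then comes from the Stone--Weierstrass theorem.
\end{abstract}

\maketitle

\section{Introduction}

In its geometric form, Gel'fand's inverse problem \cite{Ge} asks whether a space can be recovered from the behaviour of its Laplacian on a small piece. For smooth Riemannian manifolds the answer is affirmative, by the Boundary Control method of Belishev and Kurylev \cite{BK} combined with Tataru's unique continuation theorem \cite{T95}. This was extended in \cite{AKKLT} to limits of manifolds with bounded Ricci curvature and injectivity radius bounded below, and in \cite{KLLY} to collapsed limits with bounded sectional curvature. Recently Honda and Lu \cite{HL} replaced the bound on the injectivity radius by a bound on the volume, which allows the limits to be singular. The purpose of this paper is to give a short proof of their two main theorems.

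Write $\mathcal{M}(n,D,v)$ for the closed Riemannian $n$-manifolds with $|\mathrm{Ric}|\le 1$, diameter at most $D$ and volume at least $v$, and write $p_M$ for the heat kernel of $M$. An \emph{$\eta$-approximation} is a map that changes distances by at most $\eta$ and has $\eta$-dense image.

\begin{theorem}\label{thm:continuity}
Given $n\in\mathbb{N}$ and $\epsilon,r,v,D>0$, there are $\eta\in(0,\epsilon)$ and $\delta>0$ with the following property. Let $M_1,M_2\in\mathcal{M}(n,D,v)$, let $B\subset M_1$ be an open ball of radius $r$, and let $\psi:B\to M_2$ satisfy
\begin{equation}\label{eq:almost}
1-\delta\le \frac{p_{M_2}(\psi(x),\psi(y),t)}{p_{M_1}(x,y,t)}\le 1+\delta\quad\text{for all }x,y\in B,\ t\in[\delta,1].
\end{equation}
Then $\dist_{\mathrm{GH}}(M_1,M_2)<\epsilon$, and $\psi$ extends to an $\eta$-approximation $M_1\to M_2$. The values of two such extensions are at distance less than $\epsilon$ at every point.
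\end{theorem}

By compactness, this reduces to a uniqueness statement for the limit spaces. These belong to the following class.

\begin{definition}\label{def:admissible}
A compact $\RCD(K,N)$ space $(X,\dist,\meas)$, with $K\in\R$ and $1\le N<\infty$, is \emph{admissible} if it has an open subset $\Reg$ of full measure such that:
\begin{itemize}
\item[(1)] $\Reg$ is a weighted Lipschitz Riemannian manifold. That is, each of its points has a chart in which $\dist$ is locally the distance of a Riemannian metric $g$ with Lipschitz coefficients, and $\meas=\rho\,\mathrm{vol}_g$ with $\rho$ Lipschitz.
\item[(2)] $\Reg$ is weakly convex. That is, any $x,y\in\Reg$ are joined within $\Reg$ by curves of length arbitrarily close to $\dist(x,y)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:unique}
Let $X_1,X_2$ be admissible, with heat kernels $p_1,p_2$. Let $V\subset X_1$ be open and nonempty, and let $\psi:V\to X_2$ be any map such that
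\begin{equation}\label{eq:same}
p_1(x,y,t)=p_2(\psi(x),\psi(y),t)\quad\text{for all }x,y\in V,\ t>0.
\end{equation}
Then $\psi$ extends uniquely to a measure-preserving isometry $\Psi$ of $X_1$ onto $X_2$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{HL}, the second in the precise form of \cite[Th. 5.10]{HL}. For the role of $\eta$, see Remark \ref{rem:eta}.

The proof in \cite{HL} has four parts. It develops well-posedness and finite speed of propagation for waves on RCD spaces. It proves a Carleman--Tataru estimate for Lipschitz metrics. It shows by a blow-up argument that $\psi(V)$ has an interior point. Finally, it uses the Boundary Control method to pass from spectral data on $V$ to distance functions, and then to the eigenfunctions on the whole space. We need none of these. Our proof rests on one formula for the heat flow $h_t$.

\begin{theorem}\label{thm:varadhan}
Let $X$ be admissible, let $V\subset X$ be open and nonempty, and let $f\in L^2(X)$. Then
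\begin{equation}\label{eq:signed}
\Lambda_f(V):=\limsup_{t\to0^+}\,4t\log\sup_V|h_tf|=-\dist(V,\supp f)^2 .
\end{equation}
\end{theorem}

Here $\supp f$ is the essential support and $\dist(V,\emptyset)=\infty$. For $f\ge0$ the formula follows from the Gaussian estimates. The point is that changes of sign cannot improve the exponential rate.

The idea is as follows. Let $T_f(x)$ be the time at which the wave with initial value $f$ first reaches $x$. We must show that $T_f$ has slope at most $1$. Extend $h_tf$ to a harmonic function on $X\times\R$. As $t\to0$, the exponential size of the extension on a ball of radius $r$ is bounded above and below in terms of $T_f$. At a point where $T_f$ has slope $\kappa$, after a shift of time and a rescaling, both bounds equal $-\kappa^2(1-r)^2$ for $r\le\kappa^2/(1+\kappa^2)$. The three-ball inequality makes this size convex in $\log r$. But $-(1-r)^2$ is convex in $\log r$ only up to $r=1/2$, so $\kappa\le1$.

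Given Theorem \ref{thm:varadhan}, the rest is soft. Condition \eqref{eq:same} defines a unitary map $L^2(X_1)\to L^2(X_2)$. By \eqref{eq:signed} it intertwines the multiplications by distance functions, and these generate all continuous functions.

Several ingredients are borrowed. Turning a wave into a harmonic function by a Gaussian transform is due to Robbiano \cite{Rob}, who obtained unique continuation with a non-optimal constant. H\"ormander \cite{Hor} lowered the constant to $\sqrt{27/23}$, and Tataru \cite{T95} reached the optimal value $1$ with a new kind of Carleman estimate. Reading the vanishing of a wave from the decay of a Gaussian transform is also a step in Tataru's method, and it underlies Sikora's proof of finite propagation speed \cite{Sik}. We do it with an old device of Phragm\'en, see \cite[Ch. VI.5]{Yos}. Recovering a space from the algebra generated by distance functions is Belishev's algebraic version of the Boundary Control method, see \cite{BD}. Lemmas \ref{lem:separate} and \ref{lem:density}, the appeal to invariance of domain, and the compactness argument for Theorem \ref{thm:continuity} have counterparts in \cite{HL}. To our knowledge, the new point is that the elliptic three-ball inequality already gives the optimal constant, for Lipschitz metrics. No result of \cite{HL} is used in the proofs.

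Section \ref{sec:RCD} lists the facts on RCD spaces that we need, all of which are also used in \cite{HL}. Section \ref{sec:wave} introduces the arrival time. Theorems \ref{thm:varadhan}, \ref{thm:unique} and \ref{thm:continuity} are proved in Sections \ref{sec:uc}, \ref{sec:IP} and \ref{sec:cont}, respectively. The appendix recalls the three-ball inequality.

\section{RCD spaces}\label{sec:RCD}

Throughout, $(X,\dist,\meas)$ is a compact $\RCD(K,N)$ space with $N<\infty$; see \cite{GP} for background. It is a geodesic space, and $\meas$ is finite with full support. Functions are real-valued, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(X,\meas)$.

\subsection{Heat kernel}
The operator $L=-\Delta$ is nonnegative and self-adjoint, and its kernel consists of the constants. The semigroup $h_t=e^{-tL}$ has a continuous kernel, given by the uniformly convergent eigenfunction expansion $p(x,y,t)=\sum_je^{-\lambda_jt}\phi_j(x)\phi_j(y)$, see \cite{AHPT}. Hence $h_tf$ is continuous for $f\in L^2(X)$, the kernel is analytic in $t>0$, and $p\to1/\meas(X)$ uniformly as $t\to\infty$.

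By the Gaussian estimates of \cite{JLZ} and the Bishop--Gromov inequality, for each $\epsilon\in(0,1)$ there is $C=C(X,\epsilon)$ such that
\begin{equation}\label{eq:gauss}
C^{-1}\exp\Big(-\frac{\dist(x,y)^2}{4(1-\epsilon)t}\Big)\le p(x,y,t)\le Ct^{-N/2}\exp\Big(-\frac{\dist(x,y)^2}{4(1+\epsilon)t}\Big),\qquad 0<t\le1.
\end{equation}
It follows that $h_t\varphi\to\varphi$ uniformly as $t\to0^+$ for $\varphi\in C(X)$, and that
\begin{equation}\label{eq:easy}
\lim_{t\to0^+}4t\log p(x,y,t)=-\dist(x,y)^2,\qquad \Lambda_f(V)\le-\dist(V,\supp f)^2 .
\end{equation}
In particular, a map that preserves heat kernels preserves distances.

\subsection{Structure theory}
Deng \cite{De} proved that $X$ is non-branching: two shortest paths of the same length that share a nontrivial initial segment coincide.

\begin{lemma}\label{lem:separate}
Let $W\subset X$ be open and nonempty. If $\dist(x,y)=\dist(x,y')$ for all $x\in W$, then $y=y'$.
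\end{lemma}

\begin{proof}
Take $x\in W$; we may assume $x\ne y$. Let $x'\in W\setminus\{x\}$ lie on a shortest path from $x$ to $y$. Then $\dist(x,y')=\dist(x,x')+\dist(x',y')$. So the segment from $x$ to $x'$ also begins a shortest path of the same length from $x$ to $y'$, and non-branching gives $y=y'$.
\end{proof}

Now let $X$ be admissible. The set $\Reg$ is dense and connected; let $n$ be its dimension. The next lemma is needed only because Definition \ref{def:admissible} does not require $\rho$ to be positive.

\begin{lemma}\label{lem:density}
We have $\rho>0$ on $\Reg$.
\end{lemma}

\begin{proof}
Every measured tangent cone at $a\in\Reg$ is an $\RCD(0,N)$ space \cite{GMS} isometric to $\R^n$. By the splitting theorem \cite{Gi}, lines in such a space split off together with their Lebesgue measure. So the measure of the cone is a multiple of Lebesgue measure, and $\meas(B_{2r}(a))/\meas(B_r(a))\to2^n$ as $r\to0$. This excludes the bound $\meas(B_r(a))=O(r^{n+1})$, which would follow from $\rho(a)=0$.
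\end{proof}

Lipschitz functions are dense in $H^{1,2}(X)$, and their minimal weak upper gradient equals their local Lipschitz constant almost everywhere \cite{Ch}. Hence, in a chart of $\Reg$, each $\varphi$ in the domain of $L$ belongs to $H^1_{\mathrm{loc}}$ and satisfies in the weak sense
\begin{equation}\label{eq:chart}
-\partial_i(\mu g^{ij}\partial_j\varphi)=\mu L\varphi,\qquad \mu:=\rho\sqrt{\det g}>0 .
\end{equation}

\section{Wave equation and arrival time}\label{sec:wave}

For $f\in L^2(X)$ put $u_f(\sigma)=\cos(\sigma\sqrt L)f$. This is a bounded, continuous, even curve in $L^2(X)$. For an open set $V$ and a point $x$, define the \emph{arrival times}, with values in $[0,\infty]$, by
\[
T_f(V)=\sup\{T\ge0: u_f(\sigma)=0\text{ a.e. on }V\text{ whenever }|\sigma|<T\},\qquad T_f(x)=\sup_{r>0}T_f(B_r(x)).
\]
The function $x\mapsto T_f(x)$ is lower semicontinuous and vanishes on $\supp f$. Covering by countably many balls, we see that $u_f(\sigma)=0$ a.e. on $\{T_f>|\sigma|\}$ and that $T_f(V)=\inf_{x\in V}T_f(x)$.

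\begin{lemma}\label{lem:shift}
If $0<b<T_f(V)$, then $T_{u_f(b)}(V)=T_f(V)-b$. The same holds with a point in place of $V$.
\end{lemma}

\begin{proof}
We have $2\cos(\sigma\sqrt L)u_f(b)=u_f(\sigma+b)+u_f(\sigma-b)$, and the last term vanishes on $V$ for $0\le\sigma<T_f(V)+b$. For a point, use small balls around it.
\end{proof}

The Fourier transform of the Gaussian and the spectral theorem give, for $t>0$ and $s\in\R$,
\begin{equation}\label{eq:transform}
\cosh(s\sqrt L)\,h_tf=\frac1{\sqrt{4\pi t}}\int_\R e^{-(\sigma-is)^2/4t}\,u_f(\sigma)\di\sigma .
\end{equation}

\begin{lemma}\label{lem:decay}
For every nonempty open set $V$, we have $\Lambda_f(V)\ge-T_f(V)^2$.
\end{lemma}

\begin{proof}
Suppose $\Lambda_f(V)<-c^2$ with $c>0$. We show that $T_f(V)\ge c$. Let $\varphi\in L^2(X)$ vanish outside $V$, and put $k(\sigma)=\langle u_f(\sigma),\varphi\rangle$. By \eqref{eq:transform} with $s=0$,
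\[
G(z):=\int_0^\infty e^{-z\sigma^2}k(\sigma)\di\sigma=\frac12\sqrt{\frac\pi z}\,\langle h_{1/(4z)}f,\varphi\rangle ,
\]
so $|G(z)|\le e^{-c^2z}$ for all large $z$. For $0<b<c$, expanding the outer exponential gives
\[
\int_0^\infty\Big(1-\exp\big(-e^{z(b^2-\sigma^2)}\big)\Big)k(\sigma)\di\sigma=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,e^{jzb^2}G(jz).
\]
Let $z\to\infty$. The right side is at most $\exp(e^{z(b^2-c^2)})-1$ in absolute value, so it tends to $0$. The left side tends to $\int_0^bk$ by dominated convergence, since the factor in front of $k$ lies in $[0,e^{b^2-\sigma^2}]$ for $z\ge1$. Thus $k=0$ on $[0,c]$ for every $\varphi$.
\end{proof}

\section{Unique continuation}\label{sec:uc}

Let $X$ be admissible and let $a\in\Reg$. After an affine change of coordinates in a chart, we may assume $a=0$ and $g_{ij}(0)=\delta_{ij}$. Put
\[
\Omega_r=\{x\in\R^n:|x|<r\},\qquad \hO_r=\{(x,s)\in\R^{n+1}:|x|^2+s^2<r^2\},
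\]
and
\[
Q_f(r)=\inf_{x\in\Omega_r}\big(|x|^2+T_f(x)^2\big)-r^2\in[-r^2,\infty].
\]
The three-ball inequality translates into the following inequality for arrival times.

\begin{lemma}\label{lem:key}
Let $0<\alpha<1/2$. There is $r_0>0$, locally uniform in $a$, such that for all $f\in L^2(X)$, $0<r\le r_0$ and $1<\theta\le2$,
\begin{equation}\label{eq:key}
T_f(\Omega_{\theta r})^2\ge\alpha\,Q_f(r)+(1-\alpha)\,Q_f(\theta^2r).
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $w_t(x,s)=\big(\cosh(s\sqrt L)h_tf\big)(x)$ satisfies $\partial_s^2w_t=Lw_t$. By \eqref{eq:chart}, it solves $\operatorname{div}(A\nabla w_t)=0$ near $0\in\R^{n+1}$, where
\[
A(x,s)=\frac{\mu(x)}{\mu(0)}\begin{pmatrix}g^{ij}(x)&0\\0&1\end{pmatrix}.
\]
This matrix is Lipschitz and elliptic, with constants locally uniform in $a$, and $A(0)=I$. Set
\[
F(r)=\limsup_{t\to0^+}\,4t\log\|w_t\|_{L^2(\hO_r)}.
\]
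The three-ball inequality, Corollary \ref{cor:three}, gives $F(\theta r)\le\alpha F(r)+(1-\alpha)F(\theta^2r)$ for $r\le r_0$. So it suffices to prove, for all small $r$, that
\begin{equation}\label{eq:two-sided}
-T_f(\Omega_r)^2\le F(r)\le-Q_f(r).
\end{equation}

For $r'<r$, local boundedness of solutions \cite[Th. 8.17]{GT} gives
\[
\sup_{\Omega_{r'}}|h_tf|=\sup_{\Omega_{r'}}|w_t(\cdot,0)|\le C\|w_t\|_{L^2(\hO_r)},
\]
with $C$ independent of $t$. Hence $F(r)\ge\Lambda_f(\Omega_{r'})\ge-T_f(\Omega_{r'})^2$ by Lemma \ref{lem:decay}. Letting $r'\uparrow r$ proves the first inequality.

For the second, take a real number $q\le Q_f(r)$. For $(x,s)\in\hO_r$, only the times $|\sigma|\ge T_f(x)$ contribute to \eqref{eq:transform}. For these times
\[
\sigma^2-s^2\ge T_f(x)^2+|x|^2-r^2\ge q ,
\]
and therefore, when $t\le1/4$,
\[
\big|e^{-(\sigma-is)^2/4t}\big|=e^{-(\sigma^2-s^2)/4t}\le e^{-q(\frac1{4t}-1)}\,e^{r^2-\sigma^2}.
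\]
Since $\|u_f(\sigma)\|_{L^2}\le\|f\|_{L^2}$, Minkowski's inequality yields $\|w_t\|_{L^2(\hO_r)}\le Ct^{-1/2}e^{-q/4t}$. Thus $F(r)\le-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varadhan}]
We may assume $f\ne0$. Since $\Reg$ is open and has full measure, $\Reg\cap\supp f$ is dense in $\supp f$.

\smallskip
\textbf{Step 1}: \textit{$T_f$ is finite and locally Lipschitz on $\Reg$.}

\smallskip
Take $\alpha=1/4$ and $\theta=2$ in \eqref{eq:key}. As $Q_f(r)\ge T_f(\Omega_r)^2-r^2$ and $Q_f(4r)\ge-16r^2$, we get
\[
4\,T_f(\Omega_{2r})^2\ge T_f(\Omega_r)^2-49r^2 .
\]
So $T_f(\Omega_r)>7r$ forces $T_f(\Omega_{2r})>0$, and hence $f=0$ on $\Omega_{2r}$. By Lemma \ref{lem:shift}, this applies to $u_f(b)$ in place of $f$ whenever $0\le b<T_f(\Omega_r)-7r$. Therefore
\[
T_f(\Omega_{2r})\ge T_f(\Omega_r)-7r .
\]
Using this at the radii $r/2,r/4,\dots$ gives $T_f(\Omega_r)\ge T_f(a)-7r$. Hence $T_f(x)\ge T_f(a)-7|x|$ for $|x|<r_0$. Since $r_0$ is locally uniform in $a$, near each point of $\Reg$ the function $T_f$ is either Lipschitz or identically infinite. It vanishes somewhere on the connected set $\Reg$, so it is finite there.

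\smallskip
\textbf{Step 2}: \textit{$|\di T_f|_g\le1$ at every point $a\in\Reg$ where $T_f$ is differentiable.}

\smallskip
Suppose that $\kappa:=|\di T_f(a)|_g>1$. Then $T_f(a)>0$, because $T_f\ge0$. After rotating the coordinates,
\[
T_f(x)=T_f(a)-\kappa x_1+o(|x|).
\]
Define $\theta\in(1,\sqrt2)$ by $\theta^2/2=\kappa^2/(1+\kappa^2)$. For small $\epsilon>0$ put $f_\epsilon=u_f(b)$, where $b=T_f(a)-\kappa\epsilon$. Since $\theta^2/2<1$, we have $0<b<T_f(x)$ on $\Omega_{\epsilon\theta^2/2}$. Lemma \ref{lem:shift} then gives
\[
T_{f_\epsilon}(x)=\kappa(\epsilon-x_1)+o(\epsilon)\quad\text{uniformly on }\Omega_{\epsilon\theta^2/2}.
\]
The function $y\mapsto y^2+\kappa^2(1-y)^2$ decreases on $[0,\theta^2/2]$. Hence, for $0<\ell\le\theta^2/2$, the quantities in \eqref{eq:key} have the same asymptotics:
\[
T_{f_\epsilon}(\Omega_{\epsilon\ell})^2=\kappa^2\epsilon^2(1-\ell)^2+o(\epsilon^2),\qquad Q_{f_\epsilon}(\epsilon\ell)=\kappa^2\epsilon^2(1-\ell)^2+o(\epsilon^2).
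\]
Apply \eqref{eq:key} to $f_\epsilon$ with $r=\epsilon/2$ and divide by $\kappa^2\epsilon^2$. Letting first $\epsilon\to0$ and then $\alpha\to1/2$, we obtain
\[
0\ge\frac12\Big(1-\frac12\Big)^2+\frac12\Big(1-\frac{\theta^2}2\Big)^2-\Big(1-\frac\theta2\Big)^2=\frac{(\theta-1)^3(\theta+3)}8 .
\]
This contradicts $\theta>1$.

\smallskip
\textbf{Step 3}: \textit{Conclusion.}

\smallskip
By Rademacher's theorem, $|\di T_f|_g\le1$ a.e. on $\Reg$. Mollifying in charts, where $g$ is continuous, we see that the increment of $T_f$ along a curve in $\Reg$ is at most the length of the curve. By weak convexity, $T_f(x)\le T_f(y)+\dist(x,y)$ for $x,y\in\Reg$. Letting $y$ range over $\Reg\cap\supp f$ gives $T_f\le\dist(\cdot,\supp f)$ on $\Reg$. As $\Reg\cap V$ is dense in $V$, it follows that $T_f(V)\le\dist(V,\supp f)$. With Lemma \ref{lem:decay} and \eqref{eq:easy},
\begin{equation}\label{eq:chain}
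-\dist(V,\supp f)^2\le-T_f(V)^2\le\Lambda_f(V)\le-\dist(V,\supp f)^2 .
\end{equation}
This proves the theorem.
\end{proof}

\begin{remark}
Although we do not need it, \eqref{eq:chain} contains the optimal unique continuation theorem for waves, \cite[Th. 4.1]{HL}. Every solution $u$ of the wave equation satisfies $2\cos(\sigma\sqrt L)u(b)=u(b+\sigma)+u(b-\sigma)$. If $u=0$ on $V\times(-T,T)$, then $T_{u(b)}(V)\ge T-|b|$. Hence $u(b)=0$ on $\{\dist(\cdot,V)<T-|b|\}$.
\end{remark}

\section{Inverse problem for the heat kernel}\label{sec:IP}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Write $\dist_i,\meas_i,\Reg_i,n_i$ for the data of $X_i$. By \eqref{eq:easy}, $\psi$ preserves distances.

\smallskip
\textbf{Step 1}: \textit{There is a linear isometry $U:L^2(X_1)\to L^2(X_2)$ such that $Uh_t=h_tU$, $U1=1$, and}
\begin{equation}\label{eq:U}
h_tf(x)=(h_tUf)(\psi(x))\quad\text{for all }f\in L^2(X_1),\ x\in V,\ t>0.
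\end{equation}

\smallskip
Put $k_i(x,t)=p_i(x,\cdot,t)\in L^2(X_i)$. The functions $k_1(x,t)$ with $x\in V$ and $t>0$ span a dense subspace. Indeed, if $f$ is orthogonal to all of them, then $h_tf=0$ on $V$ for all $t$, and $f=0$ by Theorem \ref{thm:varadhan}. By the semigroup law $\langle k_i(x,t),k_i(y,t')\rangle=p_i(x,y,t+t')$. So \eqref{eq:same} says that
\[
Uk_1(x,t):=k_2(\psi(x),t)
\]
extends to a linear isometry. The identity $Uh_t=h_tU$ holds on the generators, and \eqref{eq:U} is the identity $\langle f,k_1(x,t)\rangle=\langle Uf,Uk_1(x,t)\rangle$. Letting $t\to\infty$ shows that $U$ maps the constant $1/\meas_1(X_1)$ to the constant $1/\meas_2(X_2)$. Comparing norms, the two are equal, so $U1=1$.

\smallskip
\textbf{Step 2}: \textit{There is a ball $W\subset V$ such that $\psi(W)$ is open.}

\smallskip
We have $h_t1_V=\int_Vk_1(x,t)\di\meas_1(x)$. Hence, for $\varphi\in C(X_2)$,
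\[
\langle Uh_t1_V,\varphi\rangle=\int_V(h_t\varphi)(\psi(x))\di\meas_1(x).
\]
Letting $t\to0$ gives $\psi_\sharp(\meas_1|_V)=(U1_V)\,\meas_2$. Thus preimages of null sets under $\psi$ are null. In particular, some point of $V\cap\Reg_1$ is mapped into $\Reg_2$. Let $W\subset V$ be a ball around it, so small that $W$ and $\psi(W)$ lie in charts. The $\sigma$-compact set $\psi(W)$ has positive measure, so its Hausdorff dimension is $n_2$. It is isometric to $W$, so $n_1=n_2$. By invariance of domain, $\psi(W)$ is open.

\smallskip
\textbf{Step 3}: \textit{$U$ is unitary, and for all $x\in W$ and $f\in L^2(X_1)$,}
\begin{equation}\label{eq:intertwine}
U\big(\dist_1(x,\cdot)f\big)=\dist_2(\psi(x),\cdot)\,Uf .
\end{equation}

\smallskip
Since $\psi(W)$ is open, the density argument of Step 1 applies in $X_2$, and $U$ is onto. For $x\in W$ and small $r$ we have $\psi(B_r(x))=B_r(\psi(x))$, so \eqref{eq:U} gives $\Lambda_f(B_r(x))=\Lambda_{Uf}(B_r(\psi(x)))$. Apply Theorem \ref{thm:varadhan} to both sides and let $r\to0$:
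\[
\dist_1(x,\supp f)=\dist_2(\psi(x),\supp Uf).
\]
Thus, for every $R>0$, the unitary $U$ maps the functions vanishing on $B_R(x)$ onto the functions vanishing on $B_R(\psi(x))$. It therefore intertwines the orthogonal projections onto these subspaces:
\[
U\big(1_{\{\dist_1(x,\cdot)\ge R\}}f\big)=1_{\{\dist_2(\psi(x),\cdot)\ge R\}}\,Uf .
\]
Integrating over $R\in(0,\infty)$ gives \eqref{eq:intertwine}.

\smallskip
\textbf{Step 4}: \textit{Conclusion.}

\smallskip
Regard $C(X_i)$ as an algebra of multiplication operators on $L^2(X_i)$. Since $\meas_i$ has full support, the operator norm is the supremum norm. By Lemma \ref{lem:separate} and the Stone--Weierstrass theorem, the functions $\dist_1(x,\cdot)$ with $x\in W$ generate $C(X_1)$ as a closed unital algebra. In the same way, the functions $\dist_2(\psi(x),\cdot)$ generate $C(X_2)$. By \eqref{eq:intertwine}, conjugation by $U$ is then an isomorphism between these two algebras. Every such isomorphism is induced by a homeomorphism $\Psi:X_1\to X_2$, that is,
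\[
U^{-1}\varphi\,U=\varphi\circ\Psi\quad\text{as operators, for all }\varphi\in C(X_2).
\]
Applying both sides to the function $1$ gives $U^{-1}\varphi=\varphi\circ\Psi$. Consequently
\[
\int\varphi\circ\Psi\di\meas_1=\langle U^{-1}\varphi,U^{-1}1\rangle=\int\varphi\di\meas_2 ,
\]
so $\Psi$ preserves the measures. Moreover $h_t(\varphi\circ\Psi)=(h_t\varphi)\circ\Psi$, so $\Psi$ preserves the heat kernels. By \eqref{eq:easy}, it is an isometry.

Finally, \eqref{eq:intertwine} gives
\[
\dist_2(\psi(x),\Psi(z))=\dist_1(x,z)\quad\text{for all }x\in W,\ z\in X_1 .
\]
By Lemma \ref{lem:separate}, these equations determine $\Psi(z)$. They are also satisfied by $\psi(z)$ when $z\in V$, and by the value at $z$ of any isometry extending $\psi$. Hence $\Psi$ extends $\psi$ and is the only isometry that does so.
\end{proof}

\section{Continuity under bounded Ricci curvature}\label{sec:cont}

We use the following standard facts. Every sequence in $\mathcal{M}(n,D,v)$ has a subsequence converging in the measured Gromov--Hausdorff sense to a compact $\RCD(-1,n)$ space whose measure is $\mathcal{H}^n$ \cite{CC1,GMS}. The regular set of the limit is an open $C^{1,\alpha}$ Riemannian manifold of full measure \cite[Th. 7.2]{CC1}, and it is weakly convex \cite{CN}. So the limit is admissible. Along such a subsequence the heat kernels converge: $p_{M_k}(x_k,y_k,t)\to p(x,y,t)$ whenever $x_k\to x$, $y_k\to y$ and $t>0$, see \cite{AHT}.

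\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Fix $n,r,v,D$. In both steps we argue by contradiction, using manifolds $M_{i,k}\in\mathcal{M}(n,D,v)$ and balls $B_k=B_r(x_k)\subset M_{1,k}$. After passing to a subsequence, $M_{i,k}\to X_i$ in the Hausdorff distance of a compact metric space $Z_i$, the measures converge, and $x_k\to x$.

\smallskip
\textbf{Step 1}: \textit{For each $\epsilon>0$ there is $\eta\in(0,\epsilon/2)$ such that any two $\eta$-approximations that agree on a ball of radius $r$ are everywhere at distance less than $\epsilon$.}

\smallskip
Otherwise there are two $(1/k)$-approximations $M_{1,k}\to M_{2,k}$ that agree on $B_k$ and differ by at least $\epsilon$ somewhere. They subconverge to two distinct isometries $X_1\to X_2$ that agree on $B_r(x)$. This contradicts Lemma \ref{lem:separate}.

\smallskip
\textbf{Step 2}: \textit{For each $\eta>0$ there is $\delta>0$ such that every map satisfying \eqref{eq:almost} extends to an $\eta$-approximation.}

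\smallskip
Otherwise there are maps $\psi_k:B_k\to M_{2,k}$ that satisfy \eqref{eq:almost} with $\delta=1/k$ and have no such extension. Their graphs subconverge in $Z_1\times Z_2$ to a closed set $\Gamma\subset X_1\times X_2$, whose projection to $X_1$ is the closure of $B_r(x)$. For $(y,y'),(z,z')\in\Gamma$ we have $p_1(y,z,t)=p_2(y',z',t)$ for $0<t\le1$, and hence for all $t>0$ by analyticity. By \eqref{eq:easy}, $\Gamma$ is the graph of a distance-preserving map. By Theorem \ref{thm:unique} and continuity, $\Gamma$ is contained in the graph of an isometry $\Psi:X_1\to X_2$.

Extend $\psi_k$ to $M_{1,k}\setminus B_k$ by passing to a nearest point of $X_1$, applying $\Psi$, and passing to a nearest point of $M_{2,k}$. The graphs of these extensions converge to the graph of $\Psi$. So the extensions are $\eta$-approximations for large $k$, a contradiction.

\smallskip
Choose $\eta$ by Step 1 and then $\delta$ by Step 2. The existence of an $\eta$-approximation gives $\dist_{\mathrm{GH}}(M_1,M_2)\le2\eta<\epsilon$.
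\end{proof}

\begin{remark}\label{rem:eta}
In \cite[Th. 1.1]{HL} the letter $\epsilon$ plays the roles of both $\epsilon$ and $\eta$. Our statement includes the existence of an $\epsilon$-approximation asserted there, but the almost uniqueness has to be read with two parameters. Indeed, let $\psi$ be the inclusion of a ball of radius $r\ll\epsilon\ll1$ in the unit $2$-sphere. Rotating the complement of the ball about its centre gives an extension of $\psi$ that is a $4r$-approximation and is far from the identity.
\end{remark}

\appendix
\section{The three-ball inequality for Lipschitz coefficients}

Our only input on unique continuation is the monotonicity of the frequency function, due to Garofalo and Lin \cite{GL}. The form below is proved in \cite[Sec. 2.1]{LM}. Here $\hO_r$ is the ball of radius $r$ about the origin of $\R^d$.

\begin{theorem}\label{thm:GL}
Let $A$ be a symmetric, uniformly elliptic, Lipschitz matrix field on $\hO_R$, where $R\le1$, with $A(0)=I$. Let $w\not\equiv0$ be a weak solution of $\operatorname{div}(A\nabla w)=0$ in $\hO_R$. For $0<r<R$ put
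\[
H(r)=r^{1-d}\int_{\partial\hO_r}\frac{A(y)y\cdot y}{|y|^2}\,w^2,\qquad \mathcal{N}(r)=\frac{r^{2-d}}{H(r)}\int_{\hO_r}A\nabla w\cdot\nabla w .
\]
Then $H>0$, the function $e^{C_0r}\mathcal{N}(r)$ is nondecreasing, and $|rH'(r)/H(r)-2\mathcal{N}(r)|\le C_0r$. The constant $C_0$ depends only on $d$ and on the ellipticity and Lipschitz constants of $A$.
\end{theorem}

It is a standard consequence that, on small balls, the exponent in the three-ball inequality is as close as we like to Hadamard's value $1/2$.

\begin{corollary}\label{cor:three}
Let $0<\alpha<1/2$. There are $r_0,C>0$, depending only on $\alpha$, $d$, $R$ and the constants of $A$, such that every solution $w$ satisfies
\[
\|w\|_{L^2(\hO_{\theta r})}\le C\,\|w\|_{L^2(\hO_r)}^{\alpha}\,\|w\|_{L^2(\hO_{\theta^2r})}^{1-\alpha}\qquad\text{for }0<r\le r_0,\ 1<\theta\le2 .
\]
\end{corollary}

\begin{proof}
We may assume $w\not\equiv0$. Put $\beta=(1-\alpha)/\alpha>1$, and choose $r_0<R/4$ with $e^{4C_0r_0}\le\beta$. Then $\mathcal{N}(\ell)\le\beta\mathcal{N}(\theta\ell)$ for $\ell\le2r_0$. Integrating against $\di\ell/\ell$ over $[\tau,\theta\tau]$, where $\tau\le r_0$, gives
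\[
\log\frac{H(\theta\tau)}{H(\tau)}\le\beta\log\frac{H(\theta^2\tau)}{H(\theta\tau)}+C .
\]
Equivalently, $H(\theta\tau)\le CH(\tau)^\alpha H(\theta^2\tau)^{1-\alpha}$. Multiply by $\tau^{d-1}$, integrate over $0<\tau<r$, and apply H\"older's inequality.
\end{proof}

\end{document}
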